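\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Interior points of self-affine sets]{Interior points of self-affine sets:
larger bases and a dimension-free bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the attractor of the maps
$(x,y)\mapsto\bigl(\frac{x+i}{\be_1},\frac{y+i}{\be_2}\bigr)$, $i=\pm1$,
with $\be_1\ne\be_2$. Hare and Sidorov showed that the origin is an interior
point of $A$ when $1<\be_1,\be_2<1.202$. We raise this bound to $1.3$.
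In $\R^d$ we prove that the attractor of $\{Mx-u,Mx+u\}$, with $u$ cyclic,
contains a neighbourhood of the origin whenever $|\det M|\ge\sqrt e/2$.
This answers the question of Hare and Sidorov whether their condition
$|\det M|\ge2^{-1/d}$ can be made independent of $d$. We also show that the
attractor fills any prescribed smaller dilate of its convex hull once
$|\det M|$ is close to $1$, uniformly in $d$, and give applications to
simultaneous expansions.
\end{abstract}

\maketitle

\section{Introduction}

For distinct $\be_1,\dots,\be_d>1$ put
\[
A_{\be_1,\dots,\be_d}=\Bigl\{\Bigl(\sum_{n\ge1}a_n\be_1^{-n},\dots,
\sum_{n\ge1}a_n\be_d^{-n}\Bigr): a_n\in\{\pm1\}\Bigr\}.
\]
This is the attractor of the two maps $(x_j)\mapsto((x_j+i)/\be_j)$, $i=\pm1$.
It is a null set if $\be_1\cdots\be_d>2$. We are interested in how small the
bases have to be for it to contain a neighbourhood of the origin, a problem
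which goes back to G\"unt\"urk \cite{Gun}. Throughout, $X^o$ is the interior
of $X$.

\subsection{The set $\Z$}

As in \cite{HS}, let
\[
\Z=\{(\be_1,\be_2):(0,0)\in A_{\be_1,\be_2}^o\}.
\]
Dajani, Jiang and Kempton \cite{DJK} proved that $\Z$ contains all pairs of
distinct bases below $1.05$. Hare and Sidorov obtained the following.

\begin{thm}[\cite{HS}]\label{thm:HS}
If $\be_1\ne\be_2$ and
\begin{equation}\label{eq:HS}
\left|\frac{\be_2^8-\be_1^8}{\be_2^7-\be_1^7}\right|+
\left|\frac{\be_2^7\be_1^7(\be_2-\be_1)}{\be_2^7-\be_1^7}\right|\le2,
\end{equation}
then $(\be_1,\be_2)\in\Z$. This applies whenever $1<\be_1,\be_2<1.202$.
\end{thm}

Baker \cite{Baker} later found further points of $\Z$ near the edges of the
parameter square: for each $\be_1<\frac{1+\sqrt5}2$, every $\be_2$ sufficiently
close to $1$ will do. To our knowledge, the constant $1.202$ has not been
improved. Our first result is as follows.

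\begin{thm}\label{thm:Z}
Let $1<\be_2<\be_1$. Then $(\be_1,\be_2)\in\Z$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\be_1\le1.3$;
\item[(ii)] $\be_1\le1.4$ and $\be_2\le1.12$;
\item[(iii)] $\be_1\le1.47$ and $\be_2\le1.07$.
\end{enumerate}
\end{thm}

The constant in (i) cannot be raised beyond $\sqrt2$. Up to exchanging the
bases, the three cases cover every pair satisfying \eqref{eq:HS}
(Proposition~\ref{prop:compare}). Baker's pairs with $\be_1>1.47$ are not
covered.

\subsection{Higher dimensions}

Let $d\ge2$, let $M$ be a real $d\times d$ matrix of spectral radius less
than $1$, and let $u$ be a \emph{cyclic} vector, i.e., $u,Mu,M^2u,\dots$ span
$\R^d$. The attractor of $\{Mx-u,Mx+u\}$ is
\[
A_M=\Bigl\{\sum_{k\ge0}a_kM^ku:a_k\in\{\pm1\}\Bigr\}.
\]
The choice $M=\operatorname{diag}(\be_1^{-1},\dots,\be_d^{-1})$,
$u=(\be_1^{-1},\dots,\be_d^{-1})$ gives $A_{\be_1,\dots,\be_d}$.
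The best general result that we know of is the following; see also \cite{HS2}
for $d=2$.

\begin{thm}[\cite{HSd}]\label{thm:HSd}
If $|\det M|\ge2^{-1/d}$, then $A_M^o\ne\varnothing$.
\end{thm}

In \cite[Remark~1.2]{HSd} it is asked whether a constant independent of $d$ can
take the place of $2^{-1/d}$. We show that it can, and that the origin is then
an interior point.

\begin{thm}\label{thm:det}
If
\[
|\det M|\ge\delta_d:=\frac12\Bigl(1+\frac1{2d-2}\Bigr)^{d-1},
\]
then $0\in A_M^o$. In particular, this holds in every dimension if
$|\det M|\ge\sqrt e/2=0.8243\ldots$.
\end{thm}

Since $\delta_3=25/32<2^{-1/3}$ and $\delta_d<\sqrt e/2<2^{-1/4}$, this improves
Theorem~\ref{thm:HSd} for every $d\ge3$. (For $d=2$ our hypothesis is the more
restrictive one.) No constant below $1/2$ is possible, as $A_M$ is null when
$|\det M|<1/2$.

Let $C_d$ be the largest number such that $0\in A_{\be_1,\dots,\be_d}^o$ for
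all distinct $\be_j\in(1,C_d)$. It is known that $C_d>1$ \cite{HS} and that
$C_d\le2^{1/d}$ \cite{Gun}, while Theorem~\ref{thm:HSd} gives some interior
point for bases up to $2^{1/d^2}$. Theorem~\ref{thm:det} shows that the true
order of $C_d-1$ is $1/d$.

\begin{cor}
For all $d\ge2$ we have $1.213^{1/d}<C_d\le2^{1/d}$.
\end{cor}

The same proof controls the size of the neighbourhood.

\begin{thm}\label{thm:hull}
Let $K$ be the convex hull of $A_M$ and let $\frac12<\tau<1$. If
$|\det M|\ge\tau e^{1-\tau}$, then $(2-1/\tau)K\subset A_M$.
\end{thm}

Note that $\tau e^{1-\tau}<1$, and that $2-1/\tau$ runs over all of $(0,1)$.

\subsection{Simultaneous expansions}

A real number $x$ has a \emph{simultaneous expansion} in bases
$\be_1,\dots,\be_d$ if $(x,\dots,x)\in A_{\be_1,\dots,\be_d}$. By \cite{HS},
this is so for $|x|\le0.664$ and any two bases below $1.202$.

\begin{thm}\label{thm:simult}
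Every $x\in[-1,1]$ has a simultaneous expansion
\begin{enumerate}
\item[(i)] in any two distinct bases $\be_1,\be_2\le1.3$;
\item[(ii)] in any $d\ge2$ distinct bases with $\be_1\cdots\be_d\le1.08$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:Z} is proved in Section~\ref{sec:Z}, Theorems~\ref{thm:det}
and~\ref{thm:hull} in Section~\ref{sec:high}, and Theorem~\ref{thm:simult} in
Section~\ref{sec:simult}. Sections~\ref{sec:Z} and~\ref{sec:high} are
independent of each other, and no proof is computer-assisted.

\section{The set $\Z$}\label{sec:Z}

In this section $\be=\be_1>\be_2>1$, $\la=1/\be_1$, $\mu=1/\be_2$ and
$A=A_{\be_1,\be_2}$. Subsection~\ref{ssec:tool} reduces Theorem~\ref{thm:Z} to
an inequality for an interval map, which is verified in
Subsections~\ref{ssec:square} and~\ref{ssec:rect}. The idea of producing
intervals in the vertical fibres of $A$ from the maps $y\mapsto\be y\pm1$ is
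due to Baker \cite{Baker}; our criterion is different from his.

\subsection{A criterion for points in $\Z$}\label{ssec:tool}

Fix $R$ with $2\le R\le1/(\be-1)$, and put $J=[-R,R]$ and $I=[R-2,R]$. On $J$
define a truncated lazy map by
\[
Ly=\begin{cases}\be y+1,&\text{if }\be y+1\le R,\\
\be y-1,&\text{otherwise.}\end{cases}
\]
Then
\begin{equation}\label{eq:L}
\min\{\be y+1,R-2\}\le Ly\le R.
\end{equation}
As $\be y+1\ge y$ on $J$, the map $L$ sends each of $J$, $[0,R]$ and $I$ into
itself. For $0<r<1$ and $y\in J$ put
\[
F_r(y)=\sum_{n\ge0}r^nL^ny.
\]

\begin{thm}\label{thm:tool}
Suppose that
\begin{equation}\label{eq:overlap}
F_\mu(z-1)+F_\mu(-z-1)\ge0\quad\text{for all }z\in[0,R-1].
\end{equation}
Then $(y,\,y+(\be\mu-1)w)\in A$ for every $(y,w)$ in
\[
\Omega=\{(y,w):y\in J,\ -F_\mu(-y)\le w\le F_\mu(y)\}.
\]
Moreover, $(\be_1,\be_2)\in\Z$.
\end{thm}

\begin{proof}
Write $F=F_\mu$. Let $(y,w)\in\Omega$, $z=\be y$ and $w'=(w-y)/\mu$. We claim
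that $(z-a,w')\in\Omega$ for some $a\in\{\pm1\}$. Since $F(y)=y+\mu F(Ly)$,
\[
-F(L(-y))\le w'\le F(Ly).
\]
If $|z|>R-1$, then $L(-y)=-Ly$, and so $(Ly,w')\in\Omega$. If $|z|\le R-1$,
then $z\pm1\in J$ and $-F(1-z)\le w'\le F(z+1)$. When $w'\le F(z-1)$, this
gives $(z-1,w')\in\Omega$. Otherwise $w'\ge-F(-z-1)$ by \eqref{eq:overlap},
whose left-hand side is even in $z$, and $(z+1,w')\in\Omega$. The claim is
proved.

Starting from $(y_0,w_0)=(y,w)$ we obtain digits $a_n\in\{\pm1\}$ and a bounded
sequence $(y_n,w_n)$ with
\[
y_n=\be y_{n-1}-a_n,\qquad w_{n-1}=y_{n-1}+\mu w_n.
\]
Hence $y=\sum_{n\ge1}a_n\la^n$ and $w=\sum_{n\ge0}\mu^ny_n$. Therefore
\[
\sum_{n\ge1}a_n\mu^n=\sum_{n\ge1}(\be y_{n-1}-y_n)\mu^n=y+(\be\mu-1)w,
\]
which is the first assertion.

For small $|y|$ we have $Ly=\be y+1\in[0,R]$, whence
$F(y)\ge y+\mu(\be y+1)\ge\mu/2$. So $\Omega$ is a neighbourhood of the origin.
Since $\be\mu\ne1$, so is $A$.
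\end{proof}

To estimate $F_r$ on $I$ we use the following observation.

\begin{lemma}\label{lem:block}
Let $m\in\R$. Suppose that for each $y\in I$ there is an $n\ge1$ with
$\sum_{j<n}r^jL^jy+mr^n\ge m$. Then $F_r\ge m$ on $I$.
\end{lemma}

\begin{proof}
As $L(I)\subset I$, we can find $0=n_0<n_1<\cdots$ such that the terms of
$F_r(y)$ with $n_k\le j<n_{k+1}$ add up to at least $m(r^{n_k}-r^{n_{k+1}})$.
Now sum over $k$.
\end{proof}

\subsection{Bases up to $1.3$}\label{ssec:square}

Let $\be\le1.3$, so that $\la\ge10/13$, and take $R=\be+1$. This is allowed
because $\be^2<2$. Now $I=[\be-1,\be+1]$, and $L^jy=\be L^{j-1}y+\e_j$, where
$\e_j=1$ if $L^{j-1}y\le1$ and $\e_j=-1$ otherwise. Consequently,
\begin{equation}\label{eq:S}
S_n(y):=\sum_{j=0}^{n-1}\la^jL^jy=ny+\sum_{j=1}^{n-1}(n-j)\e_j\la^j.
\end{equation}
Consider the list
\begin{equation}\label{eq:list}
-2.3,\quad-2,\quad-1.6,\quad-1.08,\quad-0.41.
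\end{equation}
By \eqref{eq:L}, if $y\in J$ is bounded below by one of these numbers, then
$Ly$ is bounded below by the next one; and if $y\ge-0.41$, then $Ly\in I$.

We first work with $F_\la$, and pass to $F_\mu$ at the end.

\begin{lemma}\label{lem:four}
We have $F_\la\ge4$ on $I$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:block}. If $y>1$, then $S_1(y)+4\la>53/13>4$.
So let $\be-1\le y\le1$. Then $\e_1=1$, $\e_2=-1$ and $L^2y=\be^2y+\be-1$.

If $L^2y>1$, then $y>2\la^2-\la$, and \eqref{eq:S} gives
\[
S_3(y)+4\la^3=3y+2\la-\la^2+4\la^3>4\la^3+5\la^2-\la.
\]
The right-hand side increases on $[10/13,1]$ and equals $8810/2197>4$ at
$10/13$.

If $L^2y\le1$, then $\e_3=1$, and $y\ge\be-1$ gives
\[
S_4(y)+4\la^4\ge4/\la-4+3\la-2\la^2+\la^3+4\la^4.
\]
The right-hand side exceeds $4.17$ at $10/13$. Its derivative is
$(16\la^3-4\la^{-2})+(3-4\la+3\la^2)$, and both brackets are positive, the
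first because $\la^5>1/4$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $z\in[0,\be]$, $y=z-1$ and $y'=-z-1$. Then $F_\la(y)+F_\la(y')>0$.
\end{lemma}

\begin{proof}
Note that $y+y'=-2$. Suppose first that $z\le1$, so that $y\in[-1,0]$ and
$y'\in[-2,-1]$. Since $Ly\le1$, the first two signs of $y$ are $+1$. Since
$Ly'<0$ and $L^2y'<1$, the first three signs of $y'$ are $+1$. By
\eqref{eq:list}, $L^4y$ and $L^4y'$ lie in $I$. Hence \eqref{eq:S} and
Lemma~\ref{lem:four} yield
\[
F_\la(y)+F_\la(y')\ge S_4(y)+S_4(y')+8\la^4\ge-8+6\la+4\la^2+8\la^4.
\]
This increases with $\la$ and exceeds $1.7$ at $10/13$.

Now let $z>1$, so that $0<y\le0.3$ and $-2.3\le y'<-2$. Then $Ly>1$ and
$L^2y\le0.807$, so the signs of $y$ begin with $+1,-1,+1$. Also $Ly'<-1$,
$L^2y'<0$ and $L^3y'<1$, so the first four signs of $y'$ are $+1$. Both $L^5y$
and $L^5y'$ lie in $I$, whence
\[
F_\la(y)+F_\la(y')\ge S_5(y)+S_5(y')+8\la^5\ge-10+8\la+4\la^3+8\la^5.
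\]
This increases with $\la$ and exceeds $0.12$ at $10/13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}\,(i)]
With $y,y'$ as in Lemma~\ref{lem:pair}, put $x_n=L^ny+L^ny'$ and
\[
\sigma_k=\sum_{n\ge k}\la^nx_n=\la^k\bigl(F_\la(L^ky)+F_\la(L^ky')\bigr).
\]
We claim that all $\sigma_k$ are positive. Since $x_0=-2$ and $x_1=2-2\be$ are
negative, Lemma~\ref{lem:pair} gives $\sigma_2>\sigma_1>\sigma_0>0$. Let
$k\ge3$. By \eqref{eq:list}, $L^ky\in I$ and $L^ky'\ge-1.08$. Thus
$F_\la(L^ky)\ge4$ and $F_\la(L^ky')\ge-1.08-0.41$, which proves the claim.

Put $\rho=\mu/\la>1$. Summation by parts, which is justified because
$\rho^k\sigma_k=O(\mu^k)$, gives
\[
F_\mu(y)+F_\mu(y')=\sum_{n\ge0}\rho^n\la^nx_n
=\sigma_0+\sum_{k\ge1}(\rho^k-\rho^{k-1})\sigma_k>0.
\]
This is \eqref{eq:overlap}, and Theorem~\ref{thm:tool} applies.
\end{proof}

\subsection{Away from the diagonal}\label{ssec:rect}

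\begin{proof}[Proof of Theorem~\ref{thm:Z}\,(ii) and (iii)]
Here $\be\le1.47$, so we may take $R=2$ and $I=[0,2]$. Put $m=\mu/(1-\mu^2)$.
If $y>\la$, then $y>\frac12>(1-\mu)m$. If $0\le y\le\la$, then
$y+\mu Ly\ge\mu=(1-\mu^2)m$. By Lemma~\ref{lem:block}, $F_\mu\ge m$ on $I$.

Let $z\in[0,1]$, $y=z-1$, $y'=-z-1$ and $G=F_\mu(y)+F_\mu(y')$. By
\eqref{eq:L}, $Ly\ge-0.47$ and $L^2y\in I$. So if $N\ge2$ and $L^Ny'\in I$, then
\[
G\ge-2-2(\be-1)\mu+\sum_{n=2}^{N-1}\mu^nL^ny'+(\mu^2+\mu^N)m.
\]

(ii) By \eqref{eq:L}, the points $y',Ly',\dots,L^4y'$ are bounded below by
\[
-2,\ -1.8,\ -1.52,\ -1.13,\ -0.59,
\]
and we may take $N=5$. As $(\mu^2+\mu^5)m=\mu^3+\mu^5/(1-\mu)$, we get
\[
G\ge\frac{\mu^5}{1-\mu}-(2+0.8+1.52+0.13+0.59)=\frac{\mu^5}{1-\mu}-5.04.
\]
For $\mu\ge1/1.12$ the fraction exceeds $5.29$.

(iii) The points $y',Ly',\dots,L^7y'$ are bounded below by
\[
-2,\ -1.94,\ -1.86,\ -1.74,\ -1.56,\ -1.3,\ -0.92,\ -0.36,
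\]
and we may take $N=8$. The last six numbers add up to $-7.74$, so
\[
G\ge\frac{\mu^3+\mu^9}{1-\mu^2}-(2+0.94+7.74)
=\frac{\mu^3+\mu^9}{1-\mu^2}-10.68.
\]
For $\mu\ge1/1.07$ the fraction exceeds $10.74$.

In both cases \eqref{eq:overlap} holds, and Theorem~\ref{thm:tool} applies.
\end{proof}

\begin{prop}\label{prop:compare}
Every pair $\be_1>\be_2>1$ satisfying \eqref{eq:HS} falls under one of the
cases of Theorem~\ref{thm:Z}.
\end{prop}

\begin{proof}
The left-hand side of \eqref{eq:HS} is
\[
H(\be_1,\be_2)=\be_1+(1+\be_1^{-7})\,\frac{\be_1-\be_2}{\be_2^{-7}-\be_1^{-7}}.
\]
The fraction is the reciprocal of the mean of $7x^{-8}$ between $\be_2$ and
$\be_1$. Thus $H$ extends continuously to the diagonal and increases in
$\be_2$; being symmetric, it also increases in $\be_1$. A pair outside
(i)--(iii) is coordinatewise larger than one of $(1.3,1.12)$, $(1.4,1.07)$ and
$(1.47,1)$. At these points $H$ exceeds $2.01$, $2.08$ and $2.007$,
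respectively.
\end{proof}

\section{Higher dimensions}\label{sec:high}

We shall find a convex set $B$ which is covered by $MB-u$ and $MB+u$. Let $\K$
be the family of non-empty compact convex sets $B\subset\R^d$ with $B=-B$. Sums
of sets are Minkowski sums. The convex hull of $A_M$ is
\[
K=\Bigl\{\sum_{k\ge0}a_kM^ku:a_k\in[-1,1]\Bigr\}\in\K.
\]
It satisfies $K=MK+[-u,u]$, and $\vol K>0$ because $u$ is cyclic.

\subsection{A family of transforms}

For $B\in\K$ and $t\ge0$ put
\[
E_t(B)=(B-2tu)\cap(B+2tu),\qquad\Phi_t(B)=E_t(B)+[-2u,2u].
\]
The map $\Phi_{1/2}$ is the transform introduced by Banaszczyk \cite{Ban} for
balancing vectors, written as in the proof of the Koml\'os conjecture by Guo,
Fang and Lu \cite{GFL}. From \cite{GFL} we also take the idea of placing it in
a concave one-parameter family and reaching the required parameter by
averaging. Those papers keep track of Gaussian measure and of directional
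variation, respectively. We keep track of volume, on which $M$ acts only
through its determinant.

Each of $E_t(B)$ and $\Phi_t(B)$ is either empty or in $\K$. Both increase with
$B$ and decrease with $t$. If $\theta_i>0$ and $\sum\theta_i=1$, then it is
immediate from the definition that
\begin{equation}\label{eq:concave}
\sum_i\theta_i\Phi_{t_i}(B_i)\subset
\Phi_{\sum\theta_it_i}\Bigl(\sum_i\theta_iB_i\Bigr),
\end{equation}
and the same holds with $E$ in place of $\Phi$.

\begin{lemma}\label{lem:cover}
If $B\in\K$ and $B\subset\Phi_{1/2}(MB)$, then $B\subset A_M$ and $0\in B^o$.
\end{lemma}

\begin{proof}
Write $x\in B$ as $v+su$, with $v\pm u\in MB$ and $|s|\le2$. Choose
$a\in\{\pm1\}$ with $|s-a|\le1$. By convexity, $x-au\in MB$. Repeating this, we
find digits $a_k\in\{\pm1\}$ with $x-\sum_{k<n}a_kM^ku\in M^nB$ for all $n$.
As $M^n\to0$, we have $x\in A_M$.

Let $V$ be the linear span of $B$. From $v\pm u\in MB$ we get $u\in MV$, and
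then $B\subset MV$. Comparing dimensions, $V=MV$. Thus $V$ is an invariant
subspace containing $u$, and so $V=\R^d$. A symmetric convex set which spans
$\R^d$ is a neighbourhood of $0$.
\end{proof}

\subsection{A volume estimate}

The set $\Phi_{1/2}(B)$ may be empty. However, if we let $t$ depend on $B$,
then we can control the volume.

\begin{lemma}\label{lem:vol}
Let $B\in\K$ have positive volume, and let $\eta>0$. There is a $t\ge0$ such
that
\[
\vol\Phi_t(B)\ge\frac{1+\eta}{(1+\eta t/d)^d}\,\vol B.
\]
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $B$ onto $u^\perp$, and let $\nu$ be
Lebesgue measure on $u^\perp$ multiplied by $4\|u\|$. For $y\in P$ denote the
length of the chord $B\cap(y+\R u)$ by $4\|u\|\ell(y)$. The function $\ell$ is
concave; let $t^*>0$ be its maximum. For $0\le t<t^*$ put
\[
p(t)=\nu\{y\in P:\ell(y)\ge t\},\qquad g(t)=\vol E_t(B).
\]
By concavity, the set $\{\ell=t\}$ lies in the boundary (in $u^\perp$) of the
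convex set $\{\ell\ge t\}$, and is therefore null. So $p$ is continuous on
$[0,t^*)$. It is also positive and non-increasing.

The chords of $E_t(B)$ and $\Phi_t(B)$ over $y$ are empty if $\ell(y)<t$.
Otherwise their lengths are $4\|u\|(\ell(y)-t)$ and $4\|u\|(\ell(y)-t+1)$. By
Fubini's theorem,
\[
g(t)=\int_t^{t^*}p(s)\,ds,\qquad\vol\Phi_t(B)=g(t)+p(t).
\]
In particular, $g'=-p$ and $0<g(t)\le(t^*-t)p(t)$. Hence there is a smallest
$t\in[0,t^*)$ with $p(t)\ge\eta g(t)$, and for this $t$
\[
\vol\Phi_t(B)\ge(1+\eta)g(t).
\]
If $t=0$, we are done, as $g(0)=\vol B$. If $t>0$, then $p(t)=\eta g(t)$. The
function $h=g^{1/d}$ is concave, by \eqref{eq:concave} for $E$ and the
Brunn--Minkowski inequality. Therefore
\[
h(0)\le h(t)-th'(t)=(1+\eta t/d)\,h(t),
\]
that is, $g(t)\ge(1+\eta t/d)^{-d}\vol B$.
\end{proof}

\subsection{An invariant convex set}

For $0<\tau<1$ put
\[
\delta_d(\tau)=\tau\Bigl(1+\frac{1-\tau}{d-1}\Bigr)^{d-1}.
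\]
Then $\delta_d(1/2)=\delta_d$ and $\delta_d(\tau)<\tau e^{1-\tau}$.

\begin{prop}\label{prop:inv}
If $|\det M|\ge\delta_d(\tau)$, then $B\subset\Phi_\tau(MB)$ for some $B\in\K$.
\end{prop}

\begin{proof}
Take $\eta=\frac{d(1-\tau)}{\tau(d-1)}$. Then
$1+\eta=\frac{d-\tau}{\tau(d-1)}$ and $1+\eta\tau/d=\frac{d-\tau}{d-1}$, whence
\[
(1+\eta)\,|\det M|\ge(1+\eta)\,\delta_d(\tau)=(1+\eta\tau/d)^d.
\]
Let $B_0=2K$ and $B_n=\Phi_{t_n}(MB_{n-1})$, where $t_n$ is given by
Lemma~\ref{lem:vol} applied to $MB_{n-1}$. Then
\begin{equation}\label{eq:growth}
\vol B_n\ge\Bigl(\frac{1+\eta\tau/d}{1+\eta t_n/d}\Bigr)^d\vol B_{n-1}>0,
\end{equation}
so the construction never stops. Since $\Phi_0(MB_0)=B_0$, monotonicity and
induction give $B_n\subset B_0$ for all $n$. Multiplying \eqref{eq:growth} over
$1\le n\le N$ and using $\vol B_N\le\vol B_0$, we obtain
\[
\prod_{n=1}^N(1+\eta t_n/d)\ge(1+\eta\tau/d)^N.
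\]
By the inequality of arithmetic and geometric means,
$\frac1N\sum_{n=1}^Nt_n\ge\tau$.

Now consider the averages
\[
X_N=\frac1N(B_1+\dots+B_N),\qquad Y_N=\frac1N(B_0+\dots+B_{N-1}).
\]
By \eqref{eq:concave} and monotonicity in $t$, we have
$X_N\subset\Phi_\tau(MY_N)$. Both averages belong to $\K$ and lie in $B_0$, and
the Hausdorff distance between them is $O(1/N)$. By the Blaschke selection
theorem, they converge along a subsequence to a common limit $B\in\K$.

Let $x\in B$. Along this subsequence $x=\lim(v_N+s_Nu)$, where $|s_N|\le2$ and
$v_N\pm2\tau u\in MY_N$. Passing to a further subsequence, we get $x=v+su$ with
$|s|\le2$ and $v\pm2\tau u\in MB$. Thus $x\in\Phi_\tau(MB)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Apply Proposition~\ref{prop:inv} with $\tau=1/2$, and then
Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Let $B$ be given by Proposition~\ref{prop:inv}. Put $\theta=1/(2\tau)$ and
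$B'=\theta B+(1-\theta)2K$. Since $B\subset\Phi_\tau(MB)$ and
$2K=\Phi_0(M(2K))$, it follows from \eqref{eq:concave} that
$B'\subset\Phi_{1/2}(MB')$. By Lemma~\ref{lem:cover}, $B'\subset A_M$. Finally,
$0\in B$, so $B'$ contains $2(1-\theta)K=(2-1/\tau)K$.
\end{proof}

\section{Simultaneous expansions}\label{sec:simult}

\begin{proof}[Proof of Theorem~\ref{thm:simult}]
(i) We use the setting of Subsection~\ref{ssec:square}, where
\eqref{eq:overlap} was verified. By Theorem~\ref{thm:tool} with $w=0$, it is
enough to show that $F_\mu\ge0$ on $[-1,1]$. Orbits in $I$ are positive, so
$F_\mu\ge F_\la\ge4$ on $I$. If $y\ge-1$, then $Ly\ge-0.3$ and $L^2y\in I$.
Hence $F_\mu(y)\ge-1.3+4\mu^2>0$.

(ii) Put $\la_j=1/\be_j$ and $D=\la_1\cdots\la_d\ge1/1.08$. The Blaschke
product
\[
\prod_{j=1}^d\frac{\la_j-z}{1-\la_jz}=D+\sum_{n\ge1}b_nz^n
\]
has real coefficients, and $|b_n|\le\sqrt{1-D^2}$ by Parseval's identity. It
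vanishes at each $\la_j$, so $D=-\sum_{n\ge1}b_n\la_j^n$ for all $j$. Therefore
$K$ contains $(x,\dots,x)$ whenever $|x|\le D/\sqrt{1-D^2}$, and in particular
for $|x|\le2.4$. For $\tau=0.65$ we have $\tau e^{1-\tau}<0.923<D$, so
Theorem~\ref{thm:hull} gives $\frac6{13}K\subset A_{\be_1,\dots,\be_d}$. It
remains to note that $\frac6{13}\cdot2.4>1$.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item We now have $1.3\le C_2\le\sqrt2$. What is the value of $C_2$?
\item Let $\delta^*$ be the infimum of those $\delta$ for which
$|\det M|\ge\delta$ implies $A_M^o\ne\varnothing$ in all dimensions. Where in
$[1/2,\sqrt e/2]$ does $\delta^*$ lie?
\item Does the sequence $(C_d)^d$ converge?
\item The set $B$ in Proposition~\ref{prop:inv} is obtained by compactness. Can
the first $n$ digits of an address of the origin be found in time polynomial in
$n$ and $d$?
\end{enumerate}

\begin{thebibliography}{9}

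\bibitem{Baker} S.~Baker, \emph{Digit frequencies and self-affine sets with
non-empty interior}, arXiv:1701.06773.

\bibitem{Ban} W.~Banaszczyk, \emph{Balancing vectors and Gaussian measures of
$n$-dimensional convex bodies}, Random Structures Algorithms \textbf{12}
(1998), 351--360.

\bibitem{DJK} K.~Dajani, K.~Jiang and T.~Kempton, \emph{Self-affine sets with
positive Lebesgue measure}, Indag. Math. \textbf{25} (2014), 774--784.

\bibitem{Gun} C.~S.~G\"unt\"urk, \emph{Simultaneous and hybrid beta-encodings},
Conference on Information Sciences and Systems (CISS), 2008.

\bibitem{GFL} S.~Guo, E.~X.~Fang and J.~Lu, \emph{Vector balancing via
directional total variation}, arXiv:2609.11189.

\bibitem{HS} K.~G.~Hare and N.~Sidorov, \emph{On a family of self-affine sets:
topology, uniqueness, simultaneous expansions}, Ergodic Theory Dynam. Systems
\textbf{37} (2017), 193--227; arXiv:1410.4101.

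\bibitem{HS2} K.~G.~Hare and N.~Sidorov, \emph{Two-dimensional self-affine sets
with interior points, and the set of uniqueness}, Nonlinearity \textbf{29}
(2016), 1--26.

\bibitem{HSd} K.~G.~Hare and N.~Sidorov, \emph{Multidimensional self-affine
sets: non-empty interior and the set of uniqueness}, Studia Math. \textbf{229}
(2015), 223--232.

\end{thebibliography}

\end{document}
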